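\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HC}{\mathbf H^2_{\mathbb C}}
\newcommand{\HR}{\mathbf H^2_{\mathbb R}}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sI}{\mathsf I}

\begin{document}

\title[Unknotted Menger curves and chain-link orbifolds]{Unknotted Menger curves and spherical CR uniformizations of chain-link orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polygon-group $G_{p,q}$ acts on the complex hyperbolic plane by complex reflections of order $q$ in the sides of a regular right-angled $p$-gon. We show that this representation is faithful and convex cocompact exactly when $3\le q\le 8$ and $p\ge q+2$, or $q=9$ and $p\ge 23$. In all these cases the 3-orbifold at infinity is the closed hyperbolic orbifold given by the $\mathbb Z_q$-coned chain-link $C(p,-2)$, and the limit set is ambient isotopic to the standard Menger curve. For $(p,q)=(6,3)$, convex cocompactness is due to Granier and the orbifold was found by Ma and Xie. The statement about the limit set proves the remaining part of Kapovich's Conjecture 10.6.
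\end{abstract}

\maketitle

\section{Introduction}

Let $\HC$ be the complex hyperbolic plane. A discrete group $\Gamma<\mathbf{PU}(2,1)$ splits the sphere $\partial\HC=\Sp$ into its \emph{limit set} $\Lambda$ and its \emph{set of discontinuity} $\Omega$. The quotient $\Omega/\Gamma$ is the \emph{3-orbifold at infinity} of $\Gamma$. An orbifold that arises in this way is said to admit a \emph{uniformizable spherical CR-structure}.

Most known hyperbolic examples come from complex hyperbolic triangle groups. Schwartz uniformized the Whitehead link complement \cite{Sch01} and a closed hyperbolic orbifold \cite{Sch03}, and obtained further examples by Dehn surgery \cite{Sch07}. Deraux and Falbel treated the figure-eight knot complement \cite{DF}. More recently, triangle groups have given several chain-link complements \cite{MXX,QA} and an explicit sequence of Dehn fillings \cite{MX2}.

A different source of examples is the family of polygon-groups
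$$G_{p,q}=\langle a_0,\dots,a_{p-1}\mid a_j^q=[a_j,a_{j+1}]=id,\ j\in\mathbb Z/p\mathbb Z\rangle,\qquad p\ge5,\ q\ge3 .$$
They are hyperbolic, with boundary the Menger curve \cite{Bourdon}. The \emph{standard Menger curve} is $\mathcal M=\bigcap C_m\subset\mathbb R^3\subset\Sp$. Here $C_0=[0,1]^3$, and $C_{m+1}$ is obtained by dividing each cube of $C_m$ into 27 cubes and keeping the 20 that meet its edges.

Granier \cite{Granier} defined a representation $\rho_{p,q}:G_{p,q}\to\mathbf{PU}(2,1)$ using a regular right-angled $p$-gon, and proved that $\rho_{6,3}$ is faithful and convex cocompact. Kapovich then proposed the following \cite[Conjecture 10.6]{Kapovich}.

\begin{conj}\label{conj}
The limit set of $\rho_{6,3}(G_{6,3})$ is ambient isotopic in $\Sp$ to $\mathcal M$, and the 3-orbifold at infinity of this group is hyperbolic.
\end{conj}

Ma and Xie \cite{MX} proved the second part. They showed that the orbifold is $\Sp$ with the $\mathbb Z_3$-coned chain-link $C(6,-2)$ as singular locus. To our knowledge the first part has remained open, and convex cocompactness had been established for no other pair $(p,q)$.

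In this paper we prove the whole conjecture, for every pair for which the representation is faithful and convex cocompact. Call $(p,q)$ \emph{admissible} if
$$3\le q\le 8\ \text{ and }\ p\ge q+2,\qquad\text{or}\qquad q=9\ \text{ and }\ p\ge 23.$$

\begin{thm}\label{thm:range}
The representation $\rho_{p,q}$ is faithful and convex cocompact if and only if $(p,q)$ is admissible.
\end{thm}

\begin{thm}\label{thm:orbifold}
If $(p,q)$ is admissible, the 3-orbifold at infinity of $\rho_{p,q}(G_{p,q})$ is a closed hyperbolic 3-orbifold. Its underlying space is $\Sp$ and its singular locus is the $\mathbb Z_q$-coned chain-link $C(p,-2)$.
\end{thm}

\begin{thm}\label{thm:unknot}
If $(p,q)$ is admissible, the limit set of $\rho_{p,q}(G_{p,q})$ is ambient isotopic in $\Sp$ to the standard Menger curve. In particular, Conjecture \ref{conj} is true.
\end{thm}

For pairs that are not admissible, we do not decide whether the image is discrete.

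The proofs do not use the computations of \cite{Granier,MX}. For Theorem \ref{thm:range} we study the distance from a point of $\HC$ to the vertices of Bourdon's building, by a Morse argument in the style of \cite{BB}. This tiles $\Omega$ by copies of the unit tangent bundle of the polygon, and Theorem \ref{thm:orbifold} follows. As in \cite{MX}, hyperbolicity comes from the orbifold theorem. The tiling also presents $\Lambda$ as the result of splitting ribbons infinitely often. We show that the handlebodies produced by this process can imitate any trivially drilled handlebody, and that the same holds for the sets $C_m$. A back-and-forth argument then gives Theorem \ref{thm:unknot}. This last step is an ambient version of the partition method of Anderson \cite{Anderson} and Bestvina \cite{Bestvina}.

\medskip
\textbf{Outline of the paper}: Section \ref{sec:background} contains background. In Section \ref{sec:rep} we describe the representation and the building, and show that admissibility is necessary. We prove Theorem \ref{thm:range} in Section \ref{sec:dirichlet} and Theorem \ref{thm:orbifold} in Section \ref{sec:orbifold}. Section \ref{sec:criterion} gives a criterion for a Menger curve to be unknotted, and Section \ref{sec:ribbon} verifies it for split ribbons. We prove Theorem \ref{thm:unknot} in Section \ref{sec:limit}.

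\section{Background}\label{sec:background}

\subsection{The complex hyperbolic plane}
We use the form $\langle x,y\rangle=-x_0\bar y_0+x_1\bar y_1+x_2\bar y_2$ on $\mathbb C^3$; see \cite{Go}. The metric is scaled so that $\cosh d(x,y)=|\langle x,y\rangle|$ for vectors of square norm $-1$. The real points then form a plane $\HR$ of curvature $-1$.

A discrete group $\Gamma$ is convex cocompact if and only if $(\HC\cup\Omega)/\Gamma$ is compact \cite{Bowditch}. In that case its elements of infinite order are loxodromic, and its Gromov boundary is identified with $\Lambda$. If $g_i\in\Gamma$ tends to $\lambda\in\Lambda$, then $g_iK\to\lambda$ for every compact $K\subset\Omega$.

\subsection{Chain links}
The chain-link $C(p,s)$ is the alternating closed chain of $p$ circles with $s$ extra half-twists. It is the Montesinos link with $p$ tangles of slope $1/2$ and Euler number $\pm(p/2+s)$, and its mirror image is $C(p,-p-s)$. We do not distinguish mirror images. We use two known results.
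\begin{itemize}
\item $C(p,s)$ is hyperbolic if $\{|p+s|,|s|\}\not\subset\{0,1,2\}$ \cite[Theorem 5.1]{NR}.
\item If a hyperbolic link in $\Sp$ is not the figure-eight knot, the orbifold obtained by $\mathbb Z_q$-coning it is hyperbolic for every $q\ge3$. This is a corollary of the orbifold theorem \cite{BP}.
\end{itemize}

\subsection{Skeleta}
In Sections \ref{sec:criterion}--\ref{sec:limit} all finite constructions are piecewise linear \cite{RS}.

\begin{defn}
A compact polyhedron $Y$ in a compact 3-manifold $M$ is a \emph{skeleton} of $M$ if $M$ is obtained from a regular neighborhood $N(Y)$ by attaching handles of index 2 and 3 along its frontier.
\end{defn}

Dually, the closure of $M\setminus N(Y)$ is a thickening of the union of $\partial M\setminus N(Y)$ with a graph. We need three facts.
\begin{enumerate}
\item[(S1)] If a skeleton is obtained from $Y'$ by elementary expansions and by attaching cells of dimension 2 or 3, then $Y'$ is a skeleton.
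\item[(S2)] If a 3-manifold $M'\subset M$ is a skeleton of $M$, and $Y$ is a skeleton of $M'$, then $Y$ is a skeleton of $M$.
\item[(S3)] Suppose that $M$ is cut into pieces along a proper surface $S$, that $Y$ meets every component of $S$, and that $Y$ meets every piece in a skeleton. Then $Y$ is a skeleton of $M$.
\end{enumerate}
The first two follow from the definition. For the third, $S$ is built from $S\cap N(Y)$ by handles of index 1 and 2, and their products with an interval are the additional handles.

\section{The representation and the group}\label{sec:rep}

\subsection{The representation}
Write $G=G_{p,q}$, and put
$$\theta=\pi/q,\qquad \zeta=e^{2i\theta},\qquad L=1+2\cos(2\pi/p).$$
Let $P\subset\HR$ be a regular right-angled $p$-gon. Its side length $\ell$ satisfies $\cosh\ell=L$. So the outward unit normals $e_j$ of its sides satisfy $\langle e_j,e_{j+1}\rangle=0$ and $\langle e_j,e_{j+2}\rangle=-L$. Granier's representation $\rho=\rho_{p,q}$ sends $a_j$ to the complex reflection
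$$\gamma_j(x)=x+(\zeta-1)\langle x,e_j\rangle e_j .$$
We write $\Gamma=\rho(G)$.

Lift the vertices of $P$ to future unit vectors $v_k$. They are the vertices of a regular Euclidean polygon in an affine plane. Hence, for $2\le k\le p-1$,
\begin{equation}\label{eq:affine}
v_k-v_0=\beta_k\bigl((v_{-1}-v_0)+\nu_k(v_1-v_0)\bigr),
\end{equation}
where, with $\phi=\pi/p$,
$$\beta_k=\frac{\sin k\phi\,\sin(k-1)\phi}{\sin\phi\,\sin2\phi},\qquad \nu_k=\frac{\sin(k+1)\phi}{\sin(k-1)\phi}.$$
We have $\beta_k\ge1$ always, and $\beta_k\ge L$ for $3\le k\le p-2$. The $\nu_k$ decrease, with $\nu_2=L$, $\nu_3=L-1$, $\nu_{p-2}=1/L$ and $\nu_{p-1}=0$.

\begin{lem}\label{lem:necessary}
The pair $(p,q)$ is admissible if and only if
\begin{equation}\label{eq:adm}
L\sin\theta>1\qquad\text{and}\qquad L^2-2L\cos2\theta>3 .
\end{equation}
If \eqref{eq:adm} fails, then $\rho$ is not both faithful and convex cocompact.
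\end{lem}

\begin{proof}
Both inequalities persist when $p$ increases or $q$ decreases. The first fails for $q\ge10$, since $3\sin18^\circ<1$. For $q=9$ it holds exactly when $p\ge23$, and then the second holds too. For $3\le q\le8$, substitution shows that both hold at $p=q+2$, and that the second fails at $p=q+1$ when $q\ge 4$. The closest case is $(10,8)$, where $L\sin\theta=1.0018\dots$

On the span of $e_0,e_2$, the element $\zeta^{-1}\gamma_0\gamma_2$ has determinant 1 and trace $2-4L^2\sin^2\theta$. So $\gamma_0\gamma_2$ is not loxodromic if the first inequality fails.

Let $R_p$ be the rotation with $R_pe_j=e_{j+1}$. The element $g=\gamma_0\gamma_1^{-1}R_p^2$ has determinant 1 and trace
$$(L^2-2L)-L(\zeta+\bar\zeta-2)=L^2-2L\cos2\theta\ge-1.$$
So $g$ is not loxodromic if the second inequality fails. But $g^p=\rho(a_0a_1^{-1}a_2a_3^{-1}\cdots a_{2p-1}^{-1})$. This word and $a_0a_2$ are cyclically reduced and have infinite order in $G$.
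\end{proof}

\subsection{The building}
Bourdon's building $\Delta$ is the union of the \emph{chambers} $gP$, $g\in G$, where the $q$ chambers $ga_j^kP$ share their $j$-th side. It is a CAT$(-1)$ complex whose vertex links are complete bipartite graphs $K_{q,q}$ \cite{Bourdon}. There is an equivariant map $\Delta\to\HC$ that is the identity on $P$. We use the same letter for a vertex of $\Delta$ and for its unit vector in $\mathbb C^3$.

Let $\Delta_0=P$, and let $\Delta_m$ be the union of the chambers meeting $\Delta_{m-1}$. The chambers of $\Delta_m$ that are not in $\Delta_{m-1}$ have \emph{level} $m$.

\begin{lem}\label{lem:layers}
The complex $\Delta_m$ is convex, and its vertex links are $K_{1,1}$, $K_{1,q}$ or $K_{q,q}$. A chamber of level $m\ge1$ meets $\Delta_{m-1}$ in one side or one vertex, its \emph{base}. Call the two sides leaving the base \emph{lateral}. Two chambers of level $m$ meet outside $\Delta_{m-1}$ only along a common lateral side.
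\end{lem}

\begin{proof}
Assume that $\Delta_{m-1}$ is convex. A chamber $c$ of level $m$ meets it in a convex part of $\partial c$, that is, in a side or a vertex. For $\xi\in c$, the shortest segment from $\xi$ to the base lies in $c$ and makes an angle at least $\pi/2$ with $\Delta_{m-1}$. So it is the unique shortest segment from $\xi$ to $\Delta_{m-1}$. If $\xi$ lies in a second chamber of level $m$, so does the segment, which therefore runs along a lateral side.

It follows that the outer ends of the lateral sides have link $K_{1,q}$ in $\Delta_m$, and that the other new vertices have link $K_{1,1}$. The old vertices have full links. Thus $\Delta_m$ is locally convex, hence convex.
\end{proof}

The sides of $c$ other than its base and lateral sides are \emph{far}. All sides of $P$ are far. The \emph{children} of $c$ are the chambers of the next level that are based on a far side of $c$, or at a vertex between two far sides. There are $q-1$ on each such side and $(q-1)^2$ at each such vertex. Every chamber except $P$ has exactly one parent.

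\section{Dirichlet domains of the group}\label{sec:dirichlet}

From now on $(p,q)$ is admissible. For $x\in\HC\cup\Sp$, choose a lift and define $f_x(v)=|\langle x,v\rangle|$ on the vertices of $\Delta$. Two distinct vertices of one chamber are \emph{neighbors}. They are \emph{edge neighbors} if they span an edge, and \emph{diagonal neighbors} otherwise.

\subsection{The local inequalities}

\begin{lem}\label{lem:local}
Fix $x$ and $v$. Call a neighbor $u$ of $v$ \emph{low} if $f_x(u)\le f_x(v)$, and \emph{strictly low} if $f_x(u)<f_x(v)$.
\begin{enumerate}
\item[(a)] Two low edge neighbors lie in a common chamber with $v$.
\item[(b)] If an edge neighbor $v_1$ is not strictly low, at most one chamber containing $[v,v_1]$ has a low vertex off this edge.
\item[(c)] Let two chambers meet only in $v$, and suppose that none of their four edge neighbors of $v$ is strictly low. Then they do not both contain a low diagonal neighbor.
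\end{enumerate}
\end{lem}

\begin{proof}
Normalize $\langle x,v\rangle=-1$. For a chamber $c$ with vertices $v_0=v,v_1,\dots,v_{p-1}=v_{-1}$, put $b_k=-\langle x,v_k\rangle$ and write
$$b_1=1+X=L-z,\qquad b_{-1}=1+U=L-w.$$
Up to the factor $\sqrt{L^2-1}$, the numbers $z,w$ are ball coordinates of $x$ centered at $v$. So $|z|^2+|w|^2\le L^2-1$. We use this in two forms:
\begin{gather}
|w|^2\le 2L\re b_1-1-|b_1|^2,\label{eq:ball1}\\
|X|^2+|U|^2\le (L-1)(3-L)+2(L-1)\re(X+U).\label{eq:ball2}
\end{gather}
Primes refer to another chamber $c'$ at $v$. Passing to $c'$ multiplies $z$ and $w$ by $q$-th roots of unity. The first root is trivial exactly when $c'$ contains $v_1$, and the second exactly when $c'$ contains $v_{-1}$.

If $|L-w|\le1$, then $w\ne0$ and $|\arg w|\le\arcsin(1/L)<\theta$. The same holds for $z$. This proves (a).

Suppose now that $|b_1|\ge1$ and that $v_k$ is low, with $2\le k\le p-1$. Put $W=U+\nu_kX$. By \eqref{eq:affine} we have $|1+\beta_kW|\le1$, so
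\begin{equation}\label{eq:low}
|1+W|\le1,\qquad 2\re W\le-\beta_k|W|^2 .
\end{equation}
Call $c$ \emph{dominant} along $[v,v_1]$ if $\re X\le0$ or $k=2$.

\smallskip
\emph{Step 1. If $c$ is dominant and $c'\ne c$ contains $[v,v_1]$, then $c'$ has no low vertex off this edge, and $|b'_{-1}|>|b_1|$.}

Write $w'=\omega w$. Let $t=\nu_k/L$ and $t'\in[0,1]$, and put $m=1+tX$, $m'=1+t'X$. Both have positive real part. Minimizing over $w$ gives
$$|Lm-w|^2+|Lm'-\omega w|^2+|w|^2\ge\tfrac23L^2\bigl(|m|^2+|m'|^2-\re(\omega m\bar m')\bigr).$$
The right side exceeds $2L\re(m\bar m')$, because $|3+L\omega|<2L$ by \eqref{eq:adm}. Also $Lm-w=1+W$. So \eqref{eq:ball1} and \eqref{eq:low} give
\begin{equation}\label{eq:zigzag}
|Lm'-w'|^2>|b_1|^2+2L\bigl((t+t'-1)\re X+tt'|X|^2\bigr).
\end{equation}
The last bracket is nonnegative. For $t+t'\ge1$ this follows from $2\re X\ge-|X|^2$ and $tt'\ge t+t'-1$. For $t+t'<1$ we have $k\neq2$, so $\re X\le0$. Thus $|Lm'-w'|>|b_1|\ge1$ for all $t'$. Taking $t'=0$, and applying \eqref{eq:low} to $c'$, proves Step 1.

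\smallskip
\emph{Step 2. If $c$ is not dominant, then $w\ne0$ and $|\arg w|<\theta$, except possibly when $(p,q,k)=(10,8,3)$.}

If $|b_{-1}|\le1$, this was shown above. So assume $|b_{-1}|\ge1$ and $3\le k\le p-2$. Write $\nu=\nu_k$. We have $\re X>0$ and $2\re W\le-L|W|^2$, so $\re U<0$.

If $\nu\ge1$, then $\re(X+U)\le\re W$. By \eqref{eq:ball2},
$$|U|^2+|X|^2+L(L-1)|U+\nu X|^2\le(L-1)(3-L).$$
If $\nu\le1$, put $\mu=1/\nu\le L$. Then $X+U=\mu W-(\mu-1)U$, and $-2\re U\le|U|^2$. So
$$\bigl(1-(L-1)(\mu-1)\bigr)|U|^2+|X|^2+(L-1)|\mu U+X|^2\le(L-1)(3-L).$$
Minimizing over $X$ gives $\lambda|U|^2\le(L-1)(3-L)$, where in the two cases
$$\lambda=1+\Bigl(\nu^2+\frac1{L^2-L}\Bigr)^{-1},\qquad \lambda=L-\frac{L-1}{L}\,\mu(L-\mu)\ge\frac{L(5-L)}4 .$$
Since $w=L-1-U$ and $\re U<0$, we get
$$\tan^2(\arg w)\le\frac{3-L}{\lambda(L-1)}.$$

As $\nu\le L-1$, we have $\lambda>1.35$ for $p\le10$, and $\lambda>1.2$ for all $p$. The number $\frac{3-L}{L-1}\cot^2\theta$ increases with $q$ and decreases with $p$, and it is bounded above as follows.
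$$\begin{array}{c|cccccccc}
(p,q)&(5,3)&(6,4)&(7,5)&(8,6)&(9,7)&(10,7)&(11,8)&(23,9)\\\hline
\text{bound}&0.75&1&1.15&1.25&1.32&1.02&1.1&0.3
\end{array}$$
This proves Step 2 unless $(p,q)=(10,8)$. In that case $\lambda>1.55$ for $k\ge4$, and we obtain
\begin{equation}\label{eq:exception}
|\arg w|<21.4^\circ\ \text{ for }k\ge4,\qquad |\arg w|<22.7^\circ\ \text{ for }k=3 .
\end{equation}
The first bound is less than $\theta=22.5^\circ$.

\smallskip
\emph{Proof of (b).} Suppose that $c$ and $c'$ both have a low vertex off the edge. By Step 1 neither is dominant, so $\re X>0$. If $k=3$, then $t=1-1/L$, and the right side of \eqref{eq:zigzag} is at least $|b_1|^2-2\re X\ge1$. This contradicts \eqref{eq:low} for $c'$. So $k\ne3$, and likewise $k'\ne3$. Step 2 gives $|\arg w|,|\arg w'|<\theta$, which is impossible.

\smallskip
\emph{Proof of (c).} Suppose that $c$ and $c'$ have low diagonal neighbors $v_k$ and $v'_{k'}$. By \eqref{eq:low}, $\re X\le0$ or $\re U\le0$. So each chamber is dominant along at least one of its two edges at $v$.

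Suppose that $c$ is dominant along $[v,v_1]$ and $c'$ along $[v,v'_{-1}]$. Apply Step 1 twice to the chamber containing both edges. We get $|b'_{-1}|>|b_1|>|b'_{-1}|$, a contradiction. The same holds with the two directions exchanged. So, after relabeling, $c$ is not dominant along $[v,v_1]$ and $c'$ is not dominant along $[v,v_1']$.

Step 2 and \eqref{eq:exception} now give $|\arg w|+|\arg w'|<2\theta$, which is impossible, unless $(p,q)=(10,8)$ and $k=k'=3$. In that case $\nu\ge1$, so $\re(z+w)\ge2(L-1)$, and the same holds for $c'$. Adding the two inequalities,
$$4(L-1)\le2\cos\theta\,(|z|+|w|)\le2\sqrt2\cos\theta\sqrt{L^2-1}.$$
The left side exceeds $6.4$ and the right side does not.
\end{proof}

\subsection{From local to global}
Call $v$ a \emph{local minimum} of $f_x$ if it has no strictly low neighbor.

\begin{prop}\label{prop:global}
A local minimum of $f_x$ is a global minimum, and the global minima all lie in one chamber.
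\end{prop}

\begin{proof}
Consider the graph formed by the vertices of $\Delta_m$ and the neighbor relation. Order its vertices by increasing $f_x$, breaking ties in any way. We claim that the earlier neighbors of any vertex $v$ span a connected or empty subgraph. All vertices below are taken in $\Delta_m$. By convexity, a chamber with two nonadjacent vertices in $\Delta_m$ lies in $\Delta_m$.

If $v$ has no strictly low edge neighbor, Lemma \ref{lem:local} shows that any two low neighbors lie in a chamber with $v$. Then all of them lie in one chamber.

Otherwise let $v_1$ be a strictly low edge neighbor. By (a), every other low edge neighbor is a neighbor of $v_1$. Let $u$ be a low diagonal neighbor, in a chamber $c'$ that does not contain $v_1$. One edge $[v,u']$ of $c'$ spans a chamber with $[v,v_1]$. By (b), $u'$ is strictly low, and it joins $u$ to $v_1$. This proves the claim.

So adding vertices in order never merges components. The whole graph is connected, hence so is every initial segment. A local minimum can be placed first among its ties. It then has no earlier neighbor, so it is the first vertex.

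The minima form a connected initial segment. By the first case above, the neighbors of a minimum that are minima are neighbors of one another. So all minima are neighbors, and they lie in one chamber. Since $m$ is arbitrary, the proposition follows.
\end{proof}

Let $D(v)$ be the compact set of $x\in\HC\cup\Sp$ for which $v$ is a local minimum. It is the Dirichlet domain of $v$ for the set of vertices. Let $Z(x)$ be the set of minima of $f_x$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Necessity is Lemma \ref{lem:necessary}. For sufficiency, note that $v$ is the only minimum for all $x$ within a fixed distance of $v$. So the vertices of $\Delta$ map injectively to a discrete set. Since $\rho$ is injective on vertex stabilizers, it is discrete and faithful.

Let $x\in\mathcal W=\bigcup_vD(v)$. For $x'$ near $x$, a minimum of $f_{x'}$ on $Z(x)$ is a local minimum, and
\begin{equation}\label{eq:usc}
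Z(x')\subset Z(x).
\end{equation}
So $\mathcal W$ is open, and the sets $D(v)$ are locally finite in it. In particular $\mathcal W$ contains no limit point. For $x\in\HC\cup\Omega$ the function $f_x$ is proper, so it has a minimum. Hence $\mathcal W=\HC\cup\Omega$. There are finitely many orbits of vertices, so $\mathcal W/\Gamma$ is compact.
\end{proof}

\begin{lem}\label{lem:embed}
For $\xi\in\Delta$, the set $Z(\xi)$ lies in the smallest cell containing $\xi$. The map $\Delta\to\HC$ is a proper embedding.
\end{lem}

\begin{proof}
Let $\xi\in P$, and let $v$ be a nearest vertex of $P$. The nearest vertices of $P$ lie in the smallest cell containing $\xi$, and the coordinates $z,w$ at $v$ are nonnegative. By \eqref{eq:affine}, rotating $z$ or $w$ increases $\re b_k$. The increase is strict unless that coordinate vanishes or does not occur in $b_k$. With Proposition \ref{prop:global}, this proves the first statement.

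Two points with the same image therefore lie in the star of a common vertex. The star is embedded, because its chambers are distinguished by $\arg z$ and $\arg w$. Properness follows from discreteness.
\end{proof}

\section{The 3-orbifold at infinity}\label{sec:orbifold}

Let $UP$ be the unit tangent bundle of $P$, and let $\sigma_j$ be the reflection of $\HR$ in the $j$-th side. On $G\times UP$ consider the equivalence relation generated by
\begin{equation}\label{eq:glue}
(g,\xi,\eta)\sim(ga_j,\xi,\sigma_j\eta)\quad\text{if $\xi$ is on the $j$-th side and }\langle\eta,e_j\rangle\ge0 .
\end{equation}

\begin{prop}\label{prop:tiling}
The set $\Omega$ is equivariantly homeomorphic to $(G\times UP)/\!\sim$.
\end{prop}

\begin{proof}
Let $N$ be the union of the $\varepsilon_i$-neighborhoods of the $i$-cells of $\Delta$ in $\HC$, where $1\gg\varepsilon_0\gg\varepsilon_1\gg\varepsilon_2$. We first show that $\Omega\cong\partial N$.

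The functions $\varphi_v(x)=-\langle x,x\rangle/|\langle x,v\rangle|^2$ are smooth on the closed ball. Their maximum over $v$ is attained on $Z(x)$, and it vanishes exactly on $\Omega$. Call a tangent vector at $x$ \emph{outward} if $d\varphi_v<0$ on it for all $v\in Z(x)$. This condition is convex, and it is open by \eqref{eq:usc}.

At $x\in\Omega$, any vector leaving the ball is outward. At $x\in\HC\setminus\Delta$, the gradient of the distance from a chamber containing $Z(x)$ is outward. For $x\in\partial N$, let $\tau$ be the smallest cell with $d(x,\tau)=\varepsilon_{\dim\tau}$. By Lemma \ref{lem:embed} and \eqref{eq:usc}, we have $Z(x)\subset\tau$. The gradient of $d(\cdot,\tau)$ is outward. It increases the distance from every cell containing $\tau$, so it points out of $N$.

A partition of unity gives an invariant outward field on $\mathcal W\setminus\operatorname{int}N$ that points out of $N$ along $\partial N$. By cocompactness, $\max_v\varphi_v$ decreases at a definite rate along it. So every flow line runs from $\partial N$ to $\Omega$, and this gives an equivariant homeomorphism.

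Up to equivariant homeomorphism, $\partial N$ is determined by the normal data of the cells. It is assembled from three kinds of pieces:
\begin{itemize}
\item for each vertex, the sphere in $\mathbb C^2$ minus a neighborhood of the join of the $q$-th roots of unity on the two axes;
\item for each edge, an interval times the sphere in its normal space $i\mathbb R\oplus\mathbb C$, minus discs around the $q$-th roots of unity in $\mathbb C$;
\item for each chamber, its unit normal bundle.
\end{itemize}
A fundamental domain is given by the pieces of the cells of $P$, with each coordinate normal to a mirror restricted to $|\arg|\le\theta$. The element $\gamma_j$ carries the face $\arg=-\theta$ to the face $\arg=\theta$.

The same description holds for $q=2$, where $\Delta=\HR$. There $\partial N$ is the normal circle bundle of $\HR$, and the fundamental domain is its part over $P$. The map $\eta\mapsto-i\eta$ identifies this part with $UP$, and the face pairings become \eqref{eq:glue}. Multiplying the arguments by $q/2$ identifies our fundamental domain with this one, and respects the face pairings.
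\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
By Proposition \ref{prop:tiling}, $\Omega/\Gamma$ is $UP$ with $(\xi,\eta)$ identified to $(\xi,\sigma_j\eta)$ over each side. The singular locus consists of the vectors tangent to the sides, and it has order $q$. So the underlying space and the singular link do not depend on $q$.

For $q=2$, this is the unit tangent bundle of the reflection orbifold $P$. It is a Seifert fibered orbifold over a mirrored polygon with $p$ right angles. Its double cover is the unit tangent bundle of a sphere with $p$ cone points of order 2, which has Euler number $\pm(p/2-2)$. By the classification of Seifert fibered orbifolds \cite{BS}, the underlying space is $\Sp$, and the singular link is the Montesinos link with $p$ tangles of slope $1/2$ and this Euler number. That link is $C(p,-2)$. Since $p-2\ge3$ and $q\ge3$, the two results quoted in Section \ref{sec:background} show that the orbifold is hyperbolic.
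\end{proof}

\section{A criterion for unknottedness}\label{sec:criterion}

\subsection{Universal sequences}
A \emph{divided handlebody} is a handlebody $H\subset\Sp$ with disjoint proper discs that cut it into balls, called \emph{cells}. A regular neighborhood of a graph is divided by one disc across each edge.

\begin{defn}
A polyhedron $Y\subset\operatorname{int}H$ \emph{fits} $H$ if it is transverse to the discs, meets every disc, and meets every cell in a skeleton of that cell. A graph \emph{fits simply} if, in addition, each edge meets the discs in at most one point. A divided handlebody $V$ \emph{refines} $H$ if it fits $H$ and each disc of $H$ meets $V$ in a union of discs of $V$.
\end{defn}

If a graph fits simply, a thin neighborhood of it refines $H$ once its discs are slid along the edges.

A \emph{defining sequence} is a sequence of divided handlebodies $H_{m+1}\subset\operatorname{int}H_m$ whose cells have diameters tending to zero geometrically. An isotopy supported in $H_m$ is \emph{bounded} if the track of each point meets at most $C$ cells. The constant $C$ must be independent of $m$ and of all other choices.

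\begin{defn}
A defining sequence is \emph{universal} if, for every $m$ and every $V$ that refines $H_m$, a bounded isotopy of $H_m$ moves some $H_{m'}$, $m'>m$, so that it refines $V$.
\end{defn}

\begin{prop}\label{prop:backforth}
Let $(H_m)$ and $(H'_l)$ be universal. Suppose that some $H_{m_0}$ can be isotoped to refine some $H'_{l_0}$. Then a homeomorphism of $\Sp$ carries $\bigcap H_m$ to $\bigcap H'_l$.
\end{prop}

\begin{proof}
Suppose that $h_i$ is a homeomorphism such that $h_i(H_{m_i})$ refines $H'_{l_i}$. There is a bounded $g_i$, supported in $H'_{l_i}$, such that $g_i(H'_{l_{i+1}})$ refines $h_i(H_{m_i})$. There is then a bounded $f_i$, supported in $H_{m_i}$, such that $f_i(H_{m_{i+1}})$ refines $h_i^{-1}g_i(H'_{l_{i+1}})$. Put $h_{i+1}=g_i^{-1}h_if_i$ and continue.

The map $h_i$ sends each cell of $H_{m_i}$ into a cell of $H'_{l_i}$. The map $h_i^{-1}$ sends each cell of $H'_{l_i}$ into a chain of boundedly many cells of $H_{m_{i-1}}$. So the distances $d(h_i,h_{i+1})$ and $d(h_i^{-1},h_{i+1}^{-1})$ are summable. The limits are mutually inverse, and each carries one intersection into the other.
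\end{proof}

\subsection{Surfaces with handles}
Suppose that $H=\Sigma^+\times[-1,1]$ and that its discs are vertical. Let $\Sigma\subset\Sigma^+\times\{0\}$ be the complement of a thin collar of the boundary. A system of \emph{trivial handles} is a family of disjoint arcs on the positive side of $\Sigma$, with endpoints on $\Sigma$, that cobound disjoint discs with arcs of $\Sigma$. It is \emph{standard} if each of these discs lies in a cell.

\begin{lem}\label{lem:handles}
Let $V$ refine $H$. Attach to $\Sigma$ a standard system with sufficiently many handles in each cell. Then a bounded isotopy moves the result to fit $V$, with each handle meeting the discs of $V$ at most once.
\end{lem}

\begin{proof}
The closure of $H\setminus V$ is a regular neighborhood of $\partial H\cup\Theta$, for a graph $\Theta$ found one cell and one disc of $H$ at a time. Shrinking this neighborhood identifies $\operatorname{int}V$ with $H\setminus(\partial H\cup\Theta)$. On compact subsets of $\operatorname{int}V$, the identification is given by a bounded isotopy. We may assume that $\Theta$ lies in $\Sigma^+\times(0,1]$ and that the discs of $V$ are vertical in $\Sigma^+\times[-1,0]$.

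Triangulate $\Sigma^+\times[0,1]$ so that $\Theta$ and the closures of the discs of $V$ are subcomplexes, and so that the projection onto a fine triangulation $\mathcal T$ of $\Sigma^+$ is simplicial. Divide $\Sigma^+\times[-1,0]$ into prisms over $\mathcal T$. Let $Y$ be the union of $\Sigma\times\{-\frac12\}$ with the graph dual to these 3-cells. In each cell of $V$, the complement of $Y$ is a boundary collar together with thickened edges of the decomposition, the vertical ones being cut at height $-\frac12$. So $Y$ fits $V$.

The 3-cells over a triangle of $\mathcal T$ form a stack. So the dual graph can be drawn with a vertical path over the center of each triangle. Over each edge dual to $\mathcal T$ it has a stack of disjoint arcs joining two such paths. The lowest of these lies in the surface; call the others \emph{rungs}.

Replace each vertical path by a thin finger of the surface, and let the rungs end on the fingers. This only adds the cores of the fingers to the graph in the complement, so the result still fits $V$. The vertical discs beneath the rungs are nested and can be pushed apart, so the rungs are trivial handles. Each rung crosses a single 2-cell.

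All this happens in thin vertical columns. So a bounded isotopy returns the surface to $\Sigma$ and the rungs to standard handles. Any further standard handles can be added inside cells of $V$.
\end{proof}

\subsection{The standard Menger curve}
Let $\mathcal S_m$ be the union of the edges of the cubes of $C_m$, and let $\mathcal S_{-1}$ be a vertex of $C_0$. Then $C_{m+1}$ is a regular neighborhood of $\mathcal S_m$ in $C_m$. Let $H'_m$ be a thin neighborhood of $C_m$, divided by the planes bisecting the edges of $\mathcal S_{m-1}$. In particular, $H'_0$ is a single cell. This is a defining sequence for $\mathcal M$.

\begin{prop}\label{prop:sponge}
The sequence $(H'_m)$ is universal.
\end{prop}

\begin{proof}
Let $V$ refine $H'_m$, and write $H'_m=\Sigma^+\times[-1,1]$ with vertical discs.

The complex $C_l$ collapses to $\mathcal S_{l-1}$, one cube of $C_{l-1}$ and then one face at a time. Reversing the collapses, $\mathcal S_l$ arises from $\mathcal S_{l-1}$ by adding free edges and edges that complete a square. Each edge of the second kind adds a trivial handle to the regular neighborhood. These operations have size $O(3^{-l})$. So, for large $l$, a bounded isotopy makes $C_l$ a regular neighborhood of $\Sigma$ with as many standard handles in each cell as we wish. By Lemma \ref{lem:handles}, we may assume that $C_l$ fits $V$. Let $S$ be its intersection with the discs of $V$.

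Subdivide each cube of $C_l$ into $(2^k)^3$ cubes. For large $k$, a small isotopy of $C_l$ makes $S$ a union of dual squares. To see this, smooth $S$ and take a generic fine subdivision, so that $S$ meets each cube in discs. Subdivide further, and move the curves on each face onto the dual grid. Then replace each disc by a cubical copy of a disc in the boundary of its cube, pushing nested discs in to different depths.

Now place the dual planes, in each cube of $C_l$, at the midpoints of the $2^k$ intervals of the $k$-th stage of the middle-thirds Cantor set. They cut $C_l$ into dual blocks $F$. Each dual square is crossed by $\mathcal S_{l+k}$, and each edge of $\mathcal S_{l+k}$ crosses at most one of them.

These planes avoid the middle thirds of the first $k$ stages. So, in each coordinate, $F$ either contains such a middle third or misses it. Hence, for $1\le j\le k$, the set $F\cap C_{l+j}$ is obtained from $F\cap C_{l+j-1}$ by drilling out a neighborhood of a graph, namely of the tunnel axes. By (S1) and (S2), $F\cap\mathcal S_{l+k}$ is a skeleton of $F$.

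Glue the blocks along the dual squares that are not in $S$, as in (S3). The dual edges and vertices that are not in $S$ contribute handles of index 2 and 3. So $\mathcal S_{l+k}$ is a skeleton of each piece of $C_l$ cut along $S$. By (S2) it fits $V$ simply. Shrinking $H'_{l+k+1}$ toward it finishes the proof.
\end{proof}

\section{Splitting ribbons}\label{sec:ribbon}

\subsection{Ribbon complexes}
Fix $n\ge2$. A \emph{ribbon complex} is an embedded product $\mathcal G\times I\subset\Sp$, where $\mathcal G$ is a finite directed graph. We require each vertex to have one incoming and $n$ outgoing edges, or the reverse. The rectangles over edges are \emph{ribbons}, and the intervals over vertices are \emph{bindings}. We draw a ribbon from left to right, with $I$ vertical, in the middle plane of a thin box. The two sides of this plane are its \emph{front} and \emph{back}.

To \emph{split} the complex, replace each binding by $n$ disjoint equal subintervals. Replace each ribbon, inside its box, by a chain $F_0J_1F_1\cdots J_rF_r$ of flats $F_i$ and joins $J_i$.
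\begin{itemize}
\item A \emph{flat} consists of $n$ parallel ribbons in the plane, called \emph{bands}.
\item A \emph{join} connects bindings $B_1,\dots,B_n$ on the left to bindings $B'_1,\dots,B'_n$ on the right, both numbered from the top. Embed the tetrahedron $I*I$ in the box by
$$(t,\alpha,\beta)\mapsto\bigl(t,\ (1-t)\alpha+t\beta,\ \pm t(1-t)(\alpha-\beta)\bigr).$$
The ribbon $B_jB'_k$ is the union of the segments of the tetrahedron that join corresponding points of $B_j$ and $B'_k$.
\end{itemize}
Thus the ribbons $B_jB'_j$ lie in the plane. The descending ribbons lie on one side of it, and the ascending ribbons on the other. The sign and the number $r$ may vary from place to place. We require $r\ge1$, and $r\ge2$ if $n\ge3$.

\begin{prop}\label{prop:ribbon}
Let $Y_1$ be a closed chain of flats and joins along an unknotted circle, and let $Y_{m+1}$ be a splitting of $Y_m$. Suppose that regular neighborhoods $H_m$ of $Y_m$, divided by one disc across each ribbon, form a defining sequence. Then this sequence is universal, and $\bigcap H_m$ is ambient isotopic to $\mathcal M$.
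\end{prop}

\subsection{Tangles}
A graph \emph{dominates} another if it can be isotoped to fit simply a regular neighborhood of the other. By (S2) and (S3) this relation is transitive. A graph dominates the result of either of the following moves.
\begin{itemize}
\item Shrink to a point a collapsible polyhedron that meets the graph in a subgraph, and is obtained from that subgraph as in (S1). Contracting an edge is an example. So is shrinking a tetrahedron around the complete bipartite graph that it contains.
\item Merge two parallel edges, that is, edges cobounding a disc whose interior misses the graph.
\end{itemize}

A \emph{tangle} is a graph in the box of a ribbon, with \emph{legs} ending on the two bindings. We use the same notions for tangles, with one disc at the end of each leg. Adjacent parallel legs at one vertex may be merged.

Split a ribbon $k$ times and take the core graph. This gives a tangle with $n^k$ legs at each end, which we group into $s$ \emph{layers} as follows. Layer 1 consists of the legs outside the top band of the first splitting. Layer 2 consists of the legs in that band but outside its own top band, and so on. Layer $s$ consists of all remaining legs.

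\begin{defn}
A tangle $T$ is \emph{realized} if, for every way of splitting a ribbon and all large $k$, the core tangle dominates $T$. At each end, the $l$-th layer must pass through the disc of the $l$-th leg of $T$ from the bottom.
\end{defn}

The left-right mirror image $T^*$ of a realized tangle is realized. We also have the following \emph{substitution rule}. Put a realized tangle on each ribbon of a ribbon complex, with equal numbers of legs wherever ribbons meet. At each vertex created on a binding, contract at least one leg. Then the core graph of any sufficiently deep splitting dominates the result. Indeed, the contraction adds to a cell only forks in the legs of one layer, and forking a leg preserves the property of being a skeleton. Every application below contracts such a leg at each vertex.

Let $\sC(s;i,j)$ be the tangle formed by a vertical path, its \emph{column}, with vertices $1,\dots,s$ numbered from the bottom. It has a left leg at every vertex, and right legs at the vertices $i,\dots,j$. Put $\sI_s=\sC(s;1,s)$. A \emph{chord} is an extra edge in front of the plane, joining two vertices of a column and parallel to the path between them. Products of tangles denote concatenation. Let $T^+$ be $T$ with a horizontal strand added underneath.

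\begin{lem}\label{lem:column}
Every $\sC(s;i,j)$ is realized. If $T$ is realized and has $s$ right legs, then $T^+\sC(s+1;i,j)$ is realized. Moreover, $\sC(s;2,s)$ with one chord avoiding vertex 1 is realized.
\end{lem}

\begin{proof}
After one splitting, shrink each join to a point, merge the bands of each flat, and contract. This gives $\sI_1$. By substitution and induction on $k$, the tangle $\sI_1$ is realized.

Assume now that all $\sC(s;i,j)$ are realized for the given $s$. We prove the second statement. Taking $T=\sI_s$ and contracting the horizontal edges then gives the first statement for $s+1$.

Put $T$ on the top band of $F_0$. We describe what to put on a join and on the flat after it. Write $A=B_1$ and $A'=B'_1$, and call the other bindings and bands \emph{lower}. Ribbons that are not mentioned carry $\sI_1$. In each case, the columns placed on the join and the flat are merged into one column on $A$ by contracting the horizontal edges between them. The vertices of this column become the vertices $2,\dots,s+1$.

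\smallskip
\emph{Case $i=1<j$.} Put $\sI_s$ on $AA'$, and $\sC(s;1,j-1)$ on the next top band. For $k\ge2$, put $\sC(s;1,1)$ on $AB'_k$ and its mirror image on $B_kA'$. Shrink the tetrahedron spanned by the lower bindings to a point, which becomes vertex 1. Merge the edges and legs that become parallel. Vertices 1 and 2 are now joined by two unknotted edges, one on each side of the plane, and we merge these too.

\smallskip
\emph{Case $i=j=1$.} Put $\sC(s;1,1)$ on $AB'_k$ for all $k\ge1$. Shrink the tetrahedron spanned by the lower left bindings and all the right bindings. Then merge parallel edges and legs.

\smallskip
\emph{Case $i\ge2$.} Here we assume that $n=2$, or that the lower bands entering the join start from a common vertex. Then the lower left bindings can be shrunk to a single vertex 1.

Put $\sI_s$ on $AB'_k$, and $\sC(s;1,1)^*$ on $B_lB'_k$, for all $k\ge1$ and $l\ge2$. Put $\sC(s;i-1,i-1)$ on the next lower bands. On the next top band put $\sC(s;i,j-1)$ if $j>i$, and $\sC(s;i-1,i-1)$ if $j=i$.

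After the columns are merged, there are edges running from vertex 2 along the bottom of $AB'_k$ and then back to vertex 1. For fixed $k$ they lie in a triangle of the tetrahedron. Its apex is the bottom of $B'_k$, and its base is the vertical segment from vertex 2 to vertex 1. These triangles meet only along their base, and their interiors miss the rest of the graph. So all these edges merge into one vertical edge.

There remain horizontal right legs, and legs that leave vertex $i$ along the ribbons $AB'_k$, $k\ge2$. Their projections to the plane are disjoint, so we can lay them flat. We merge the legs at vertex $i$.

\smallskip
Use the first case, with $j=s+1$, on $J_1,\dots,J_{r-1}$, and use the required case on $J_r$. The assumption of the third case holds, because $r\ge2$ when $n\ge3$. Merging the resulting columns gives $T^+\sC(s+1;i,j)$.

For a chord from vertex 1 to vertex $l$ of $\sI_{s+1}$, modify the first case on one join. Among the ribbons $AB'_k$ and $B_kA'$, $k\ge2$, give those lying in front the tangle $\sC(s;l-1,l-1)$ or its mirror image. The front edge then becomes the chord, and the back edge joins vertices 1 and 2. Any chord avoiding vertex 1, in $\sI_{s+1}$ or in $\sC(s+1;2,s+1)$, is obtained by induction, taking for $T$ the tangle $\sI_s$ with a chord.
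\end{proof}

A \emph{grid} of height $s\ge2$ is a product of copies of $\sI_s$, each with at most one chord, and with no chord ending in the bottom row. A \emph{grounded grid} is a grid whose bottom row has been contracted to one vertex.

\begin{lem}\label{lem:grid}
Every grounded grid is realized.
\end{lem}

\begin{proof}
The tangle $\sI_s$ is realized. Suppose that a grounded grid $W$ of height $s$ is realized. Follow the first case of the previous proof on $J_1$, with these changes:
\begin{itemize}
\item put $\sC(s;2,s)^*$ on the top band of $F_0$;
\item put $W$ on $AA'$;
\item put $\sC(s;2,s)$, with a chord if desired, on the top band of $F_1$.
\end{itemize}
Merge the columns on the ribbons $AB'_k$ and $B_kA'$, $k\ge2$, with the columns on the two top bands. Contract the two bottom legs of $W$. As before, the lower bindings shrink to a vertex that is joined to the bottom vertex of $W$ by one edge. Contract this edge. Later joins are treated as in the first case, and their columns are merged with the last one.

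The result is the grounded grid obtained from $W$ by adding a plain column on the left and a prescribed column on the right. Repeat this, and finally merge the unwanted plain columns into the first prescribed one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ribbon}}
Let $V$ refine $H_m$. At each binding of $Y_m$, there is one ribbon on one side and there are $n$ on the other. Choose $n$ disjoint subintervals of the binding. From the $i$-th of the $n$ ribbons, cut away the corners above and below the $i$-th subinterval. What remains of $Y_m$ is a surface $\Sigma$. It is two-sided, because the horizontal and vertical directions are defined globally, and $H_m$ is a regular neighborhood of it.

Attach many standard handles to the fronts of the ribbons. By Lemma \ref{lem:handles}, a bounded isotopy makes $\Sigma$ with these handles fit $V$. Each corner that we cut away is a disc attached along an arc. Squeeze it into a thin strip along that arc. Then the union $Y$ of $Y_m$ and the handles fits $V$, and each handle meets the discs of $V$ at most once.

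The discs of $V$ meet each ribbon $R$ in a proper 1-manifold $\Xi$, and they cut each binding into intervals. Identify $R$ with a rectangle as follows.
\begin{itemize}
\item The left side is the left binding.
\item The bottom side is a short initial segment of the bottom edge of $R$, disjoint from $\Xi$.
\item The right side is the rest of the bottom edge, followed by the right binding.
\item The arcs beneath the handles are vertical.
\end{itemize}
Take a grid with $N$ rows in this rectangle, with these arcs in distinct columns, so that the handles are chords. If the grid is fine enough, we can isotope $\Xi$ onto the dual grid, above the two lowest rows.

With enough columns we can also prescribe the endpoints of $\Xi$. We arrange that, on each binding, the lowest interval contains two rows and every further interval but the highest contains one. On the right, keep only the legs that end on the binding, up to the first leg in its highest interval. On the left, contract the first column within the highest interval and merge its legs. On a binding that is not cut, keep two legs. A binding with $s$ intervals now carries $s+1$ legs, placed in the same way for all its ribbons.

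Finally contract the two lowest rows to a point. The resulting tangle is dominated by $W^+\sC(N;i,j)$, for a grounded grid $W$ and suitable $i,j$. So it is realized, by Lemmas \ref{lem:column} and \ref{lem:grid}.

These tangles form a graph $\mathcal G$ in $Y$. In each cell of $V$, the polyhedron $Y$ is obtained from $\mathcal G$ by expansions and by attaching 2-cells. By (S1), $\mathcal G$ fits $V$ simply, and no leg meets a disc. By the substitution rule, the core graph of some $Y_{m'}$ can be moved to fit $V$ simply. This last isotopy takes place in the boxes of the ribbons and near the bindings, so it is bounded. Hence $(H_m)$ is universal.

Shrinking the joins of $Y_1$ and merging its bands gives an unknotted cycle. So $H_1$ can be isotoped to refine the ball $H'_0$. By Propositions \ref{prop:backforth} and \ref{prop:sponge}, a homeomorphism of $\Sp$ carries $\bigcap H_m$ to $\mathcal M$. Since $\mathcal M$ is invariant under a reflection, we may assume that this homeomorphism preserves orientation. It is then isotopic to the identity \cite{Fisher}. \qed

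\section{The limit set}\label{sec:limit}

Put $n=q-1$. For a chamber $c=gP$, let $T_c$ be the tile $\{g\}\times UP$ of Proposition \ref{prop:tiling}. We embed the union of the tiles in $\Sp$ as the complement of a set covered by Proposition \ref{prop:ribbon}.

\subsection{A ball for each chamber}
Let $c$ have level at least 1, and identify it with $P$. Extending its lateral sides to rays gives a half-strip or a quadrant $Q_c\subset\HR$ containing $c$. It is ruled by the geodesic rays that leave the base orthogonally.

Regard $\HR$ as the Poincar\'e disc, and compactify its unit tangent bundle to
$$\{(\xi,\eta)\in\mathbb R^2\times\mathbb R^2:\ |\xi|^2+|\eta|^2=1\}.$$
The closure of the part over $Q_c$ is a ball $O_c\supset T_c$. The closure of the set of vectors tangent to the ruling is a ribbon $R_c\subset O_c$. We take as its top edge the vectors at the base that point into $Q_c$. Over each of the two bounding rays, $O_c$ has a disc that is cut in half by a binding of $R_c$. We glue the balls of a given level along their bases and rays by the rule \eqref{eq:glue}.

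\begin{lem}\label{lem:tube}
The balls of the children of $c$ form a tube $N_c$, attached to $T_c$ along the circle bundle over the far sides. The ribbons of the children form a chain of flats and joins in $N_c$, with one flat for each far side. The top edge of the middle plane of this chain consists of the outward normals of $c$.
\end{lem}

\begin{proof}
The children on the $j$-th side of $c=gP$ are $ga_j^kP$, for $1\le k\le n$. The ball of each is a cylinder $[0,1]\times D^2$, and its ribbon is $[0,1]$ times the vertical diameter. By \eqref{eq:glue}, the bottom half of the side of the $k$-th cylinder is glued to the top half of the side of the next. The two remaining halves are glued to $T_c$. So the cylinders are stacked into one cylinder, and their ribbons form a flat. Its top edge consists of the inward normals of $ga_jP$, which are the outward normals of $c$.

The children at a vertex are $ga_j^ka_{j+1}^lP$, for $1\le k,l\le n$. Put the vertex at the origin and use the coordinates $z=\xi_1+i\eta_1$ and $w=\xi_2+i\eta_2$. The ball of each child is the tetrahedron $|\arg z|,|\arg w|\le\pi/2$, which is the join of its two bindings. Its ribbon is $\arg z=\arg w$. The rule \eqref{eq:glue} glues the face $\arg z=-\pi/2$ of one tetrahedron to the face $\arg z=\pi/2$ of the next, preserving $w$, and likewise for $w$. So the $n^2$ tetrahedra form the join of two intervals, and their ribbons are the ribbons $B_kB'_l$. The top edge of $B_1B'_1$ is the outward normal cone of $c$ at the vertex.

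Each binding of this tetrahedron is shared with a band of an adjacent flat, in the same vertical order. The two faces containing these bindings are glued to the end disc of that flat. The lemma follows.
\end{proof}

For $c=P$, the tube $N_P$ is closed, and its meridian is a fiber of $UP$. So $T_P\cup N_P=\Sp$, and $N_P$ is an unknotted solid torus.

For any other $c$, the closure of $O_c\setminus T_c$ is a cylinder, attached to $T_c$ along the same annulus as $N_c$. The top edge of its ribbon is the direction field of the ruling along the far sides. This field points out of $c$, and it equals the outward normal at both ends. So it is isotopic to the outward normal field, relative to the ends.

We can therefore identify $N_c$ with this cylinder, extending the identity on the annulus, so that the middle plane of the chain goes to $R_c$. On the end discs we make the identification commute with the reflection in the binding. We use the same identification for all $q$ chambers on a lateral side. Since $a_j$ and $a_{j+1}$ commute, this is compatible with \eqref{eq:glue}.

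By induction on the level, all balls and tiles are now embedded in $\Sp$. Let $H_m$ be the union of the tubes $N_c$ with $c$ of level $m$. It is a regular neighborhood of the ribbon complex $Y_m$ obtained by narrowing the ribbons $R_c$. By Lemma \ref{lem:tube}, $Y_{m+1}$ is a splitting of $Y_m$. The number of joins in a chain is $p-4$ or $p-3$. It is at least 1, and it is at least 2 when $q\ge4$, because then $p\ge6$.

Since $T_c$ is a collar in $O_c$, we may at each step make $N_c$ as thin as we like around the core of $R_c$. We may also give its flats and joins equal lengths. There are at least three of these, and the core of each child runs monotonically through one of them. So we can make the core of each child at most half as long as the core of its parent.

Then $(H_m)$ is a defining sequence, and the diameters of the balls $O_c$ tend to zero. By Proposition \ref{prop:ribbon}, the set $\mathcal X=\bigcap H_m$ is ambient isotopic to $\mathcal M$. Its complement is the union of the tiles. So Proposition \ref{prop:tiling} gives a homeomorphism
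$$\Phi:\Sp\setminus\mathcal X\to\Omega$$
that carries tiles to tiles.

\subsection{Proof of Theorem \ref{thm:unknot}}
It remains to extend $\Phi$. Join two chambers by an edge when they intersect. This gives a Cayley graph of $G$, in which the level is the distance from $P$.

Let $\xi\in\mathcal X$, and let tiles $T_{c_i}$ tend to $\xi$. For fixed $m$ and large $i$, the ball of the level $m$ ancestor of $c_i$ contains $\xi$. Any two such ancestors coincide or share a lateral side. So the Gromov products $(c_i\,|\,c_j)$ are eventually at least $m-1$. Thus $c_i$ converges to a point of the Gromov boundary that depends only on $\xi$. By convex cocompactness, $\Phi(T_{c_i})$ converges to the corresponding point of $\Lambda$. So $\Phi$ extends to a continuous map of $\Sp$ that sends $\mathcal X$ into $\Lambda$. It is onto, since $\Omega$ is dense.

Suppose that $\Phi(\xi)=\Phi(\xi')$ with $\xi,\xi'\in\mathcal X$. Choose nested balls $O_{c_m}\ni\xi$ and $O_{c'_m}\ni\xi'$, where each chamber is a child of the previous one. The sequences $(c_m)$ and $(c'_m)$ are geodesic rays with the same endpoint, so they stay a bounded distance apart. Hence $T_{c_m}$ and $T_{c'_m}$ are joined by a chain of boundedly many tiles, all of level $m-O(1)$. The diameters of these tiles tend to zero, so $\xi=\xi'$.

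Thus $\Phi$ is a homeomorphism of $\Sp$ carrying $\mathcal X$ to $\Lambda$. So some homeomorphism carries $\Lambda$ to $\mathcal M$. As in the proof of Proposition \ref{prop:ribbon}, it can be chosen isotopic to the identity. Together with Theorem \ref{thm:orbifold}, this also proves Conjecture \ref{conj}. \qed

\begin{thebibliography}{99}

\bibitem{Anderson} R. D. Anderson, \emph{A characterization of the universal curve and a proof of its homogeneity}, Ann. of Math. 67 (1958).

\bibitem{Bestvina} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. 71 (1988).

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).

\bibitem{BP} M. Boileau and J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem{BS} F. Bonahon and L. Siebenmann, \emph{The classification of Seifert fibred 3-orbifolds}, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95, 1985.

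\bibitem{Bourdon} M. Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997).

\bibitem{Bowditch} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).

\bibitem{DF} M. Deraux and E. Falbel, \emph{Complex hyperbolic geometry of the figure-eight knot}, Geom. Topol. 19 (2015).

\bibitem{Fisher} G. M. Fisher, \emph{On the group of all homeomorphisms of a manifold}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem{Go} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{Granier} J. Granier, \emph{Groupes discrets en g\'eom\'etrie hyperbolique -- Aspects effectifs}, Ph.D. thesis, Universit\'e de Fribourg and Universit\'e Grenoble Alpes, 2015.

\bibitem{Kapovich} M. Kapovich, \emph{Lectures on complex hyperbolic Kleinian groups}, arXiv:1911.12806.

\bibitem{MX} J. Ma and B. Xie, \emph{The Menger curve and spherical CR uniformization of a closed hyperbolic 3-orbifold}, arXiv:2201.04765.

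\bibitem{MX2} J. Ma and B. Xie, \emph{Spherical CR uniformizations of a sequence of hyperbolic 3-manifolds}, arXiv:2608.11571.

\bibitem{MXX} J. Ma, B. Xie and M. Xu, \emph{Complex hyperbolic geometry of chain links}, arXiv:2403.01531.

\bibitem{NR} W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, 1992, 273--310.

\bibitem{QA} J. Quijas-Aceves, \emph{Spherical CR uniformization for 7 links}, arXiv:2611.30797.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sch01} R. E. Schwartz, \emph{Degenerating the complex hyperbolic ideal triangle groups}, Acta Math. 186 (2001).

\bibitem{Sch03} R. E. Schwartz, \emph{Real hyperbolic on the outside, complex hyperbolic on the inside}, Invent. Math. 151 (2003).

\bibitem{Sch07} R. E. Schwartz, \emph{Spherical CR geometry and Dehn surgery}, Ann. of Math. Studies 165, 2007.

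\end{thebibliography}

\end{document}
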